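\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\DHar}{DH}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\grFrob}{grFrob}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Skew Garsia--Haiman modules and commuting matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

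\begin{abstract}
For partitions $\nu\subseteq\lambda$, let $V_{\lambda/\nu}$ be the space of polynomials $f$ such that $f\Delta_\nu$ lies in the Garsia--Haiman module $V_\lambda$. We prove that $V_{\lambda/\nu}$ depends only on the skew shape, by identifying its dual with a fiber of the isospectral commuting variety. Straight shapes give the Garsia--Haiman modules, and shapes made of isolated cells give the diagonal harmonics. This explains, as an equality of spaces of polynomials, the appearance of $\nabla e_{k-1}$ in Macdonald intersection polynomials found by Kim, Lee and Oh. It also extends their vanishing identity and shape independence to arbitrary intersections of Garsia--Haiman modules. Finally, we show that the higher $\Ext$ groups from $V_\nu$ to $V_\lambda$ are governed by the syzygies of the isospectral commuting variety.
\end{abstract}

\maketitle

\textit{2020 Mathematics Subject Classification:} 05E05, 05E10, 14C05, 13D02.

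\section{Introduction}

Kim, Lee and Oh \cite{KLO23} discovered the character of the diagonal coinvariant algebra inside the character of an intersection of Garsia--Haiman modules. They asked for a representation-theoretic and geometric reason. We show that both modules belong to one family indexed by skew shapes, and that this family comes from commuting matrices. We begin by recalling the objects involved.

\subsection{Garsia--Haiman modules and diagonal harmonics}
The symmetric group $\Sg_n$ acts diagonally on $R_n=\CC[x_1,y_1,\dots,x_n,y_n]$. For $\mu\vdash n$, Garsia and Haiman \cite{GH93} defined $V_\mu\subseteq R_n$ as the span of all partial derivatives of
\[
\Delta_\mu=\det\bigl(x_r^{\,j-1}y_r^{\,i-1}\bigr)_{1\le r\le n,\ (i,j)\in\mu}.
\]
Haiman \cite{Hai01} proved that $\dim V_\mu=n!$ and that $\grFrob V_\mu$ is the modified Macdonald polynomial $\widetilde H_\mu[X;q,t]$. Here $q$ and $t$ record the degrees in $x$ and $y$. His proof attaches a module $V_I$, generated by an alternant $\Delta_I$, to every ideal $I$ of $S=\CC[x,y]$ of colength $n$ supported at the origin. The monomial ideal $I_\mu$ gives $V_\mu$.

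The space $\DHar_n\subseteq R_n$ of \emph{diagonal harmonics} consists of the polynomials killed by all invariant constant-coefficient differential operators without constant term. It is dual to the diagonal coinvariant algebra. By \cite{Hai02},
\begin{equation}\label{eq:DH}
\dim\DHar_n=(n+1)^{n-1},\qquad \grFrob\DHar_n=\nabla e_n .
\end{equation}

\subsection{Science fiction and Macdonald intersection polynomials}
Let $\mu^{(1)},\dots,\mu^{(k)}\vdash n$ be distinct partitions, each obtained by deleting one corner of a fixed $\mu\vdash n+1$. Put $\nu=\bigcap_i\mu^{(i)}$, and write $T_\lambda=\prod_{(i,j)\in\lambda}t^{i-1}q^{j-1}$. Bergeron and Garsia \cite{BG99} conjectured that
\begin{equation}\label{eq:SF}
\grFrob\bigcap_{i=1}^kV_{\mu^{(i)}}
=\operatorname{I}_{\mu^{(1)},\dots,\mu^{(k)}}
:=\sum_{i=1}^k\Bigl(\prod_{j\ne i}\frac{T_{\mu^{(j)}}}{T_{\mu^{(j)}}-T_{\mu^{(i)}}}\Bigr)\widetilde H_{\mu^{(i)}} .
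\end{equation}
This was recently proved by Guo, Kang, Su and Xiong \cite{GKSX26}, after the proofs of Butler's conjecture in \cite{GKX26,KM26}. By a plethystic computation, Kim, Lee and Oh \cite[Theorem 1.1]{KLO23} showed that
\begin{equation}\label{eq:KLO}
e_b^\perp\operatorname{I}_{\mu^{(1)},\dots,\mu^{(k)}}=0\quad(b>|\nu|),
\qquad
e_{|\nu|}^\perp\operatorname{I}_{\mu^{(1)},\dots,\mu^{(k)}}=T_\nu\,\nabla e_{k-1}.
\end{equation}
The first equation is their \emph{vanishing identity}. The second contains their \emph{shape independence}, which is one ingredient of their proof of the shuffle theorem of Carlsson and Mellit \cite{CM18}. A geometric explanation is requested in \cite[Section 8.1]{KLO23}.

\subsection{The isospectral commuting variety}
Let $C_m\subseteq\gl_m^2$ be the scheme of commuting pairs of $m\times m$ matrices. The \emph{isospectral commuting variety} is the reduced closed subscheme
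\[
\mathcal Y_m=\{(X,Y,p_1,\dots,p_m): p_1,\dots,p_m\in\CC^2\text{ is the joint spectrum of }(X,Y)\}\subseteq C_m\times\CC^{2m},
\]
where the spectrum is counted with multiplicity. It was considered by Haiman \cite{Hai99}, and Ginzburg \cite{Gin12} proved that its normalization is Gorenstein.

An $S$-module $M$ of length $m$ is a point of $C_m$ up to conjugation. The scheme-theoretic fiber of $\mathcal Y_m$ over this point is $\Spec R_m/\mathfrak a_M$ for an ideal $\mathfrak a_M$ that depends only on the isomorphism class of $M$. When $M$ is supported at the origin, we set
\[
V(M)=\{f\in R_m: g(\partial)f=0\text{ for all }g\in\mathfrak a_M\}.
\]

\subsection{Main results}
Let $n=m+a$ with $m\ge1$ and $a\ge0$. We write $R_n=R_m\otimes R_a$, where $R_m$ uses the first $m$ pairs of variables and $R_a$ uses the last $a$ pairs. The algebra $\mathbb A_a=R_a\rtimes\Sg_a$ acts on $R_a$ and on $R_n$ by differentiating and permuting the last $a$ pairs.

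\begin{thm}\label{thm:main}
Let $I$ and $K$ be ideals of $S$ of colengths $a$ and $n$, both supported at the origin.
\begin{enumerate}[(a)]
\item If $K\subseteq I$, then
\[
\{f\in R_m: f\Delta_I\in V_K\}=V(I/K).
\]
In particular, the left-hand side depends only on the isomorphism class of the $S$-module $I/K$.
\item If $J$ has colength $m$ and is supported at the origin, then $V(S/J)=V_J$. If $x$ and $y$ act as zero on a module $M$ of length $m$, then $V(M)=\DHar_m$.
\item If $K\not\subseteq I$, then $\Ext^i_{\mathbb A_a}(V_I,V_K)=0$ for all $i$. If $K\subseteq I$, then
\[
\sum_iu^i\Frob\Ext^i_{\mathbb A_a}(V_I,V_K)
=(1+u)^{2a-m(m-1)}\sum_iu^i\Frob\Tor_i^{\CC[\gl_m^2]}\bigl(\CC[\mathcal Y_m],\CC_{I/K}\bigr).
\]
\end{enumerate}
Here $\Frob$ is the ungraded Frobenius characteristic for $\Sg_m$, and $\CC_{I/K}$ is the residue field at a pair of matrices representing $I/K$.
\end{thm}

For partitions $\nu\subseteq\lambda$ of sizes $a$ and $n$, we define the \emph{skew Garsia--Haiman module}
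\[
V_{\lambda/\nu}=\{f\in R_m:f\Delta_\nu\in V_\lambda\}.
\]
By Theorem~\ref{thm:main}, it depends only on the connected components of $\lambda/\nu$, each taken up to translation. It equals $V_\mu$ when $\lambda/\nu$ is a translate of $\mu$. It equals $\DHar_m$ when the cells of $\lambda/\nu$ are \emph{isolated}, meaning that no two share an edge.

\begin{example}
Let $\nu=(2)$ and $m=2$, so that $\Delta_\nu=x_4-x_3$. For $\lambda=(4)$ and $\lambda=(2,2)$ the skew shape is a horizontal domino, and $V_{\lambda/\nu}$ has basis $1,\,x_1-x_2$. For $\lambda=(3,1)$ the two cells are isolated, and the basis is $1,\,x_1-x_2,\,y_1-y_2$.
\end{example}

The staircases $\delta_m=(m,m-1,\dots,1)$ give the simplest special case.

\begin{corollary}\label{cor:stair}
Let $a=\binom m2$. A polynomial $f\in R_m$ is a diagonal harmonic if and only if $f\Delta_{\delta_{m-1}}\in V_{\delta_m}$. Moreover, the $i$-th Betti number of the reduced commuting variety of $m\times m$ matrices is
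\[
\dim\Ext^i_{\mathbb A_a}(V_{\delta_{m-1}},V_{\delta_m})^{\Sg_m}.
\]
\end{corollary}

Our second result extends the vanishing identity and shape independence to any family of partitions. No formula like \eqref{eq:SF} is needed for this.

\begin{thm}\label{thm:int}
Let $\lambda^{(1)},\dots,\lambda^{(k)}$ be any $k\ge2$ distinct partitions of $n$. Put $\nu=\bigcap_i\lambda^{(i)}$, $a=|\nu|$, $m=n-a$ and $U=\bigcap_iV_{\lambda^{(i)}}$.
\begin{enumerate}[(a)]
\item For $b>a$, we have $e_b^\perp\grFrob U=0$.
\item The $\Sg_a$-alternating part of $U$ is $\bigl(\bigcap_iV_{\lambda^{(i)}/\nu}\bigr)\Delta_\nu$. Hence $T_\nu^{-1}e_a^\perp\grFrob U$ depends only on the connected components of each $\lambda^{(i)}/\nu$, taken up to translation.
\item If every $\lambda^{(i)}/\nu$ consists of isolated cells, then this part is $\DHar_m\cdot\Delta_\nu$, and $e_a^\perp\grFrob U=T_\nu\nabla e_m$.
\end{enumerate}
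\end{thm}

In the science fiction setting, each $\mu^{(i)}/\nu$ consists of $k-1$ corners of $\mu$, and these are isolated. In view of \eqref{eq:SF}, the identities \eqref{eq:KLO} are therefore a special case of Theorem~\ref{thm:int}.

Finally, the modules of the $n!$ theorem and of the $(n+1)^{n-1}$ theorem are exactly the two extremes of the family.

\begin{thm}\label{thm:dim}
Let $\theta$ be a skew shape with $m$ cells. Then $V_\theta$ is unchanged when $\theta$ is rotated by $180^\circ$, and
\[
m!\le\dim V_\theta\le(m+1)^{m-1}.
\]
The lower bound is attained if and only if $\theta$ or its rotation is a translate of a partition. The upper bound is attained if and only if the cells of $\theta$ are isolated.
\end{thm}

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and states the results we quote. Section~\ref{sec:nested} compares two Procesi bundles along the nested Hilbert scheme and contains the main geometric step. Theorem~\ref{thm:main} and Corollary~\ref{cor:stair} are proved in Section~\ref{sec:main}, Theorem~\ref{thm:int} in Section~\ref{sec:int}, and Theorem~\ref{thm:dim} in Section~\ref{sec:dim}. Section~\ref{sec:future} discusses what remains open. Appendix~\ref{sec:app} contains two technical lemmas.

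\section{Preliminaries}\label{sec:prelim}

\subsection{Partitions}
We use French notation and attach the monomial $x^{j-1}y^{i-1}$ to the cell $(i,j)$. The ideal $I_\mu$ is spanned by the monomials of the cells outside $\mu$. For a skew shape $\theta=\lambda/\nu$, the module $M_\theta=I_\nu/I_\lambda$ has the cells of $\theta$ as a basis. The variable $x$ moves a cell one step right and $y$ moves it one step up, with result zero if the cell leaves $\theta$. Thus $M_\theta$ is the direct sum of the modules of the edge-connected components of $\theta$, and translating a component does not change its module.

\subsection{Inverse systems}
We pair $R_n$ with itself by $\langle g,f\rangle=(g(\partial)f)(0)$. For an ideal $\mathfrak b\subseteq R_n$, let $\mathfrak b^\perp$ be the space of polynomials killed by $g(\partial)$ for all $g\in\mathfrak b$. If $R_n/\mathfrak b$ is supported at the origin, the pairing identifies $\mathfrak b^\perp$ with $(R_n/\mathfrak b)^*$ as an $R_n$-module.

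A superscript $\eps$ denotes the sign-isotypic part. If $U$ is a bigraded $\Sg_n$-module, then $e_b^\perp\grFrob U$ is the character of the $\Sg_b$-alternating part of $U$, viewed as an $\Sg_{n-b}$-module.

\subsection{Hilbert schemes}
Let $H_n$ be the Hilbert scheme of ideals of colength $n$ in $S$, and let $|I|$ be the zero-cycle of $S/I$. We use the following three facts.
\begin{itemize}
\item $H_n$ is smooth and irreducible of dimension $2n$ \cite{Fog68}.
\item For $n\ge1$, the ideals in $H_n$ supported at a given point form a variety of dimension $n-1$ \cite{Bri77}.
\item The nested Hilbert scheme $N=\{(I,K)\in H_a\times H_n:K\subseteq I\}$ is irreducible. This is proved for projective surfaces in \cite{GRS22}, and $N$ is open in the nested Hilbert scheme of $\mathbb P^2$.
\end{itemize}
The \emph{isospectral Hilbert scheme} $X_n\subseteq H_n\times\CC^{2n}$ is the reduced scheme of tuples $(I,p_1,\dots,p_n)$ with $|I|=\sum p_i$. Over the radical ideals it is the space of $n$-tuples of distinct points.

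\begin{thm}[\cite{Hai01}]\label{thm:haiman}
The projection $X_n\to H_n$ is finite and flat. The pushforward $P_n$ of $\OO_{X_n}$ is a vector bundle whose fibers $P(I)=R_n/\mathfrak b_I$ are regular representations of $\Sg_n$. For $I=I_\mu$, the ideal $\mathfrak b_I$ is the annihilator of $\Delta_\mu$.
\end{thm}

The bundle $P_n$ is the \emph{Procesi bundle}. For $I$ supported at the origin we put $V_I=\mathfrak b_I^\perp$, and we let $\Delta_I$ span the line $V_I^\eps$. The next lemma is also due to Haiman; we recall the short deduction.

\begin{lem}\label{lem:fiber}
Let $I\in H_n$.
\begin{enumerate}[(a)]
\item If $h\in I$, then $h(x_i,y_i)\in\mathfrak b_I$ for all $i$.
\item If $I$ is supported at the origin, then $g\mapsto g(\partial)\Delta_I$ induces an isomorphism $P(I)\otimes\mathrm{sgn}\cong V_I$ of $R_n\rtimes\Sg_n$-modules.
\end{enumerate}
\end{lem}
\begin{proof}
The map $(I,p_1,\dots,p_n)\mapsto(I,p_i)$ sends the points of $X_n$ into the universal subscheme. Since $X_n$ is reduced, the map factors through that subscheme. This gives (a).

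For (b), multiplication followed by antisymmetrization gives a pairing $P_n\otimes P_n\to P_n^\eps$. At an ideal supported at the origin it is $(g,h)\mapsto\langle gh,\Delta_I\rangle$, up to a nonzero scalar. By Theorem~\ref{thm:haiman} it is perfect at every monomial ideal. Its degeneracy locus is closed and torus-stable, so if it were nonempty it would contain a monomial ideal by Gr\"obner degeneration. Hence the pairing is perfect everywhere. The map in (b) is therefore injective, and both sides have dimension $n!$.
\end{proof}

\subsection{Commuting matrices}
The scheme $C_m$ is irreducible of dimension $m^2+m$ \cite{MT55}. The projection $\mathcal Y_m\to C_m$ is finite and surjective, and $\Sg_m$ is transitive on the points of each fiber. It follows that the locus where $y_1,\dots,y_m$ are distinct is dense in $\mathcal Y_m$, since its closure is $\Sg_m$-stable and maps onto $C_m$. In $\CC[\mathcal Y_m]$ we have
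\begin{equation}\label{eq:trace}
\sum_{i=1}^mx_i^ry_i^s=\tr(X^rY^s)\qquad(r,s\ge0).
\end{equation}
By Weyl's theorem, the sums on the left generate $R_m^{\Sg_m}$.

\section{The isospectral nested Hilbert scheme}\label{sec:nested}

In this section the ideals $I\in H_a$ and $K\in H_n$ may have any support. The argument has three steps.
\begin{enumerate}
\item We glue $X_a$ to $X_n$ along $a$ of the points and show that the result is Cohen--Macaulay.
\item We show that the $\Sg_a$-alternating part of its structure sheaf is a line bundle on a \emph{reduced} scheme lying over $N$.
\item We identify that scheme with a smooth pullback of $\mathcal Y_m$.
\end{enumerate}
For $a=n$, the complex and the dimension count in the first step are the ones underlying the derived McKay correspondence for $H_n$ \cite{BKR01,Hai02}.

\subsection{Gluing two isospectral Hilbert schemes}
Put $B=H_a\times H_n$. Let $W\subseteq X_a\times X_n$ be the closed subscheme defined by the $2a$ equations that identify the $a$ points of the first factor with the last $a$ points of the second. The group $\Sg_a$ acts on both factors at once, and $\Sg_m$ permutes the remaining points. Let $\pi:W\to B$ be the projection, which is finite.

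\begin{lem}\label{lem:CM}
The $2a$ equations of $W$ form a regular sequence at every point of $W$. Hence $W$ is Cohen--Macaulay of pure dimension $2n$.
\end{lem}
\begin{proof}
By Theorem~\ref{thm:haiman}, $X_a\times X_n$ is finite and flat over the smooth variety $B$. It is therefore Cohen--Macaulay of pure dimension $2a+2n$, and it suffices to show that $\dim\pi(W)\le2n$.

If $(I,K)\in\pi(W)$, then $|K|=\sum_jk_jz_j$ and $|I|=\sum_ji_jz_j$, where the points $z_j$ are distinct, $k_j\ge1$, and $0\le i_j\le k_j$. By Brian\c con's theorem, the pairs with given multiplicities form a set of dimension at most
\[
\sum_j\bigl(2+(k_j-1)+\max(i_j-1,0)\bigr)\le\sum_j2k_j=2n.\qedhere
\]
\end{proof}

Let $Q=(\pi_*\OO_W)^\eps$, where from now on the sign is taken for $\Sg_a$. Push the Koszul complex of the equations of $W$ forward to $B$ and take its alternating part. By Lemma~\ref{lem:CM}, this gives an $\Sg_m$-equivariant resolution of $Q$ by vector bundles,
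\begin{equation}\label{eq:res}
0\to F_{2a}\to\cdots\to F_0\to Q\to0,
\qquad F_i=\bigl((P_a\boxtimes P_n)\otimes\textstyle\bigwedge^i\CC^{2a}\bigr)^\eps .
\end{equation}
The fiber of $Q$ at $(I,K)$ is the $R_m$-module
\begin{equation}\label{eq:Qfiber}
Q(I,K)=\bigl(P(I)\otimes_{R_a}P(K)\bigr)^\eps=\bigl(R_n/(\mathfrak b_K+\mathfrak b_IR_n)\bigr)^\eps .
\end{equation}

\subsection{The alternating part}
Let $Z\subseteq B\times\CC^{2m}$ be the reduced closed subscheme
\[
Z=\{(I,K,p_1,\dots,p_m):K\subseteq I,\ |K|=|I|+p_1+\dots+p_m\}.
\]
Let $\rho:Z\to B$ be the projection, and let $L$ be the pullback to $B$ of the line bundle $P_a^\eps$.

\begin{proposition}\label{prop:Q}
There is an $\Sg_m$-equivariant isomorphism $Q\cong L\otimes\rho_*\OO_Z$ of $\OO_B\otimes R_m$-modules.
\end{proposition}
\begin{proof}
The algebra $P_n$ is a quotient of $\OO_{H_n}\otimes R_m\otimes R_a$. On $W$, the variables of $R_a$ are equal to the corresponding sections of $P_a$. So $\pi_*\OO_W$ is a quotient of $(P_a\boxtimes\OO_{H_n})\otimes R_m$, compatibly with $\Sg_m\times\Sg_a$. Taking alternating parts, we see that $Q$ is a quotient of $L\otimes R_m$. Since $L$ is a line bundle, $Q$ is the tensor product of $L$ with the pushforward of $\OO_{Z'}$, for an $\Sg_m$-stable closed subscheme $Z'\subseteq B\times\CC^{2m}$ finite over $B$. The ideal of $Z'$ is the annihilator of $Q$. We must prove that $Z'=Z$.

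\emph{The points of $Z'$ lie in $Z$.} By \eqref{eq:Qfiber} and Lemma~\ref{lem:fiber}(a), $Q(I,K)$ is a quotient of
\[
R_m\otimes\bigl((S/(I+K))^{\otimes a}\bigr)^\eps=R_m\otimes\textstyle\bigwedge^a\bigl(S/(I+K)\bigr).
\]
If $K\not\subseteq I$, then $\dim S/(I+K)<a$ and this space is zero. Also, every point of $Z'$ is the image of a point of $W$, so it satisfies the condition on cycles.

\emph{The points of $Z$ lie in $Z'$.} Let $N^\circ\subseteq N$ be the open set where $K$ is radical. It has dimension $2n$, and it is dense because $N$ is irreducible. For $(I,K)\in N^\circ$, the algebra $P(I)\otimes_{R_a}P(K)$ consists of the functions on those orderings of the points of $K$ that end with the points of $I$. The group $\Sg_a$ acts freely on this nonempty set, so $Q(I,K)\ne0$. The image of $Z'$ in $B$ is closed, so it is all of $N$. Since $Z'$ is $\Sg_m$-stable, it contains every point of $Z$.

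\emph{$Z'$ is reduced.} Over the open set of $B$ where $K$ is radical, $W$ is the space of $n$-tuples of distinct points, which is reduced. There $Q$ is a submodule of a reduced algebra. If $g^r$ kills a local section $v$ of $Q$, then $(gv)^r=0$ and so $gv=0$. Thus the annihilator of $Q$ is radical, and $Z'$ is reduced over $N^\circ$.

By Lemma~\ref{lem:CM}, every nonzero local section of $\pi_*\OO_W$ has support of dimension $2n$. The same then holds for its subsheaf $Q$, and hence for $\OO_{Z'}$. A nilpotent section of $\OO_{Z'}$ is supported over $N\setminus N^\circ$, which has dimension less than $2n$. It is therefore zero.
\end{proof}

\subsection{Passing to commuting matrices}
Let $\widetilde N\to N$ be the principal $\mathrm{GL}_m$-bundle whose points are pairs $(I,K)\in N$ together with a basis of $I/K$. The matrices of $x$ and $y$ in this basis define a morphism $\sigma:\widetilde N\to C_m$. It is smooth by Lemma~\ref{lem:smooth}.

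\begin{proposition}\label{prop:compare}
We have
\[
\widetilde N\times_NZ=\widetilde N\times_{C_m}\mathcal Y_m
\]
as closed subschemes of $\widetilde N\times\CC^{2m}$. Consequently $Q(I,K)\cong R_m/\mathfrak a_{I/K}$ as $R_m$-modules whenever $K\subseteq I$.
\end{proposition}
\begin{proof}
Since $Z$ is reduced, $\rho$ factors through $N$, so the left-hand side is defined. The two sides are smooth over the reduced schemes $Z$ and $\mathcal Y_m$, respectively, so both are reduced. They have the same closed points, because $|K|-|I|$ is the joint spectrum of $x$ and $y$ on $I/K$. Hence they are equal. For the last assertion, take fibers over a point of $\widetilde N$ and apply Proposition~\ref{prop:Q}.
\end{proof}

When $a=0$ we have $I=S$ and $Q=P_m$. In this case the proposition says that
\begin{equation}\label{eq:cyclic}
\mathfrak a_{S/J}=\mathfrak b_J\qquad\text{for every }J\in H_m .
\end{equation}

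\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main} (a)]
By \eqref{eq:Qfiber}, the dual of $Q(I,K)$ is the space of $\Sg_a$-alternating elements of $V_K$ that are killed by $\mathfrak b_I$. The elements of $R_n$ killed by $\mathfrak b_I$ form the space $R_m\otimes V_I$, whose alternating part is $R_m\cdot\Delta_I$. Therefore
\[
E:=\{f\in R_m:f\Delta_I\in V_K\}\cong Q(I,K)^*
\]
as modules over $R_m$, which acts on $E$ by differentiation. By Proposition~\ref{prop:compare}, $E$ is killed by $\mathfrak a_{I/K}$ and has the same dimension as $R_m/\mathfrak a_{I/K}$. Hence $E=\mathfrak a_{I/K}^\perp=V(I/K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (b)]
The first assertion follows from \eqref{eq:cyclic}. For the second, let $M$ be given by $X=Y=0$, and let $\mathfrak c\subseteq R_m$ be the ideal generated by the invariants without constant term. We must show that $\mathfrak a_M=\mathfrak c$. The inclusion $\mathfrak c\subseteq\mathfrak a_M$ follows from \eqref{eq:trace}.

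Conversely, let $g\in\mathfrak a_M$. Then there is an identity of functions on $\mathcal Y_m$,
\[
g(p)=\sum_jh_j(X,Y)\,g_j(p),\qquad g_j\in R_m,\quad h_j\in\CC[\gl_m^2],\quad h_j(0,0)=0.
\]
Conjugating $(X,Y)$ while fixing $p=(p_1,\dots,p_m)$ preserves $\mathcal Y_m$. After averaging, we may assume that each $h_j$ is invariant under conjugation by permutation matrices. Now substitute $X=\diag(x_1,\dots,x_m)$, $Y=\diag(y_1,\dots,y_m)$ and $p_i=(x_i,y_i)$. Each $h_j$ becomes an $\Sg_m$-invariant without constant term, so $g\in\mathfrak c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (c)]
Before we take alternating parts, the fiber at $(I,K)$ of the Koszul complex computes $\Tor^{R_a}_\bullet(P(I),P(K))$. So \eqref{eq:res} and Lemma~\ref{lem:fiber}(b) give isomorphisms of $\Sg_m$-modules
\begin{equation}\label{eq:ext}
\Tor_i^{\OO_B}(Q,\CC_{(I,K)})
\cong\Tor_i^{R_a}(P(I),P(K))^\eps
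\cong\Tor_i^{R_a}(V_I,P(K))^{\Sg_a}
\cong\Ext^i_{\mathbb A_a}(V_I,V_K)^*.
\end{equation}
The last step uses $V_K=P(K)^*$. If $K\not\subseteq I$, then $Q$ vanishes near $(I,K)$, so all these groups are zero.

Suppose that $K\subseteq I$, and choose a point of $\widetilde N$ above $(I,K)$. Consider the sheaf $\rho_*\OO_Z$ on $N$ and the sheaf on $C_m$ associated with $\CC[\mathcal Y_m]$. By Proposition~\ref{prop:compare}, their pullbacks to $\widetilde N$ are isomorphic. The completed local ring of $\widetilde N$ is a power series ring over that of $N$, and also over that of $C_m$. So the two completed stalks have the same invariant $\beta$ of Lemma~\ref{lem:betti}.

The first sheaf is locally isomorphic to $Q$ and has codimension $2a$ in $B$. The second has codimension $m(m-1)$ in $\gl_m^2$. Thus
\[
\frac{\sum_iu^i\Frob\Tor_i^{\OO_B}(Q,\CC_{(I,K)})}{(1+u)^{2a}}
=\frac{\sum_iu^i\Frob\Tor_i^{\CC[\gl_m^2]}(\CC[\mathcal Y_m],\CC_{I/K})}{(1+u)^{m(m-1)}} .
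\]
Representations of $\Sg_m$ are self-dual, so \eqref{eq:ext} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stair}]
The shape $\delta_m/\delta_{m-1}$ consists of $m$ isolated cells, so its module is the origin of $\gl_m^2$. The first assertion follows from Theorem~\ref{thm:main} (a) and (b).

By \eqref{eq:trace}, $\CC[\mathcal Y_m]^{\Sg_m}$ is a reduced quotient of $\CC[\gl_m^2]$ with zero set $C_m$. It is therefore the coordinate ring of the reduced commuting variety. Since $2a=m(m-1)$, the second assertion is the coefficient of $s_{(m)}$ in Theorem~\ref{thm:main} (c).
\end{proof}

\section{Vanishing identity and shape independence}\label{sec:int}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
For a partition $\lambda$, let $S_\lambda\subseteq S$ be the span of the monomials of its cells. This space is closed under differentiation, and $\Delta_\lambda\in S_\lambda^{\otimes n}$ when $\lambda\vdash n$. Hence $V_\lambda\subseteq S_\lambda^{\otimes n}$. Intersecting these inclusions gives
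\[
U\subseteq S_\nu^{\otimes n}.
\]
An element of $U$ that alternates in the last $b$ pairs of variables therefore lies in $R_{n-b}\otimes\bigwedge^bS_\nu$. This space is zero for $b>a=\dim S_\nu$, which proves (a).

For $b=a$, the space $\bigwedge^aS_\nu$ is spanned by $\Delta_\nu$. So the alternating elements of $U$ are the products $f\Delta_\nu$ that lie in every $V_{\lambda^{(i)}}$. This is the first assertion of (b). The polynomial $\Delta_\nu$ has weight $T_\nu$, and $V_{\lambda^{(i)}/\nu}=V(M_{\lambda^{(i)}/\nu})$ by Theorem~\ref{thm:main} (a). This gives the second assertion.

In case (c), every $V_{\lambda^{(i)}/\nu}$ equals $\DHar_m$ by Theorem~\ref{thm:main} (b), and we apply \eqref{eq:DH}.
\end{proof}

\section{Dimensions of skew Garsia--Haiman modules}\label{sec:dim}

Fix a skew shape $\theta=\lambda/\nu$ with $m$ cells. Let $X$ and $Y$ be the matrices of $x$ and $y$ on $M_\theta$ in the basis of cells. Let $\alpha$ and $\gamma$ be the partitions obtained by sorting the row lengths and the column lengths of $\theta$, respectively.

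\begin{lem}\label{lem:lower}
We have $V_\alpha\subseteq V_\theta$ and $V_{\gamma'}\subseteq V_\theta$.
\end{lem}
\begin{proof}
By symmetry it suffices to prove the first inclusion. Let $r_i$ be the length of row $i$, and let $D$ be the diagonal matrix acting by $i$ on row $i$. Since $D$ commutes with $X$, the pair $(X,Y+sD)$ defines a module $M_s$ for every $s\in\CC$.

The rows give a filtration of $M_s$ with quotients $S/(x^{r_i},y-si)$. For $s\neq0$ these have disjoint supports, so $M_s\cong S/\bigcap_i(x^{r_i},y-si)$. This intersection contains the ideal
\[
K_s=\Bigl(x^j\prod_{i:\,r_i>j}(y-si)\ :\ j\ge0\Bigr).
\]
The leading monomials of the displayed generators generate $I_\alpha$, so the monomials of $\alpha$ span $S/K_s$. Hence $M_s\cong S/K_s$ for $s\ne0$, and $s\mapsto K_s$ is a morphism $\CC\to H_m$ with $K_0=I_\alpha$.

Let $G\in\CC[\gl_m^2]\otimes R_m$ vanish on $\mathcal Y_m$. The elements $G(X,Y+sD)\in R_m$ define a section of the pullback of $P_m$ to $\CC$. By \eqref{eq:cyclic} this section vanishes for $s\ne0$, so it also vanishes at $s=0$. Every element of $\mathfrak a_{M_\theta}$ has the form $G(X,Y)$. Thus $\mathfrak a_{M_\theta}\subseteq\mathfrak b_{I_\alpha}$, and the inclusion follows from Theorem~\ref{thm:main} (a).
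\end{proof}

\begin{lem}\label{lem:upper}
We have $V_\theta\subseteq\DHar_m$. The inclusion is strict if two cells of $\theta$ share an edge.
\end{lem}
\begin{proof}
The matrices $X$ and $Y$ are nilpotent, so the inclusion follows from \eqref{eq:trace}. For strictness, we may assume by symmetry that $\theta$ contains a cell $c$ and its right neighbor $c'$. Put $\Delta(y)=\prod_{i<j}(y_j-y_i)$ and
\[
\ell(z)=\Delta(y)\sum_{i=1}^mx_i\prod_{j\ne i}\frac{z-y_j}{y_i-y_j}\in R_m[z].
\]
At a point $(X',Y',p)$ of $\mathcal Y_m$ where the $y_i$ are distinct, Lagrange interpolation gives $\Delta(y)X'=\ell(Y')$. By density this identity holds on all of $\mathcal Y_m$. Hence every entry of the matrix $\Delta(y)X-\ell(Y)$ lies in $\mathfrak a_{M_\theta}$.

Powers of $Y$ preserve the columns of $\theta$, so the $(c',c)$ entry is $\Delta(y)$. Thus $\Delta(y)\in\mathfrak a_{M_\theta}$. Since $\langle\Delta(y),\Delta(y)\rangle\ne0$, the diagonal harmonic $\Delta(y)$ does not lie in $V_\theta$.
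\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
The module of the rotated shape is given by the transposes of $X$ and $Y$. Transposing both matrices preserves $\mathcal Y_m$, so rotation does not change $V_\theta$. The two bounds follow from Lemmas~\ref{lem:lower} and~\ref{lem:upper}, together with Theorem~\ref{thm:haiman} and \eqref{eq:DH}. The case of equality in the upper bound follows from Lemma~\ref{lem:upper} and Theorem~\ref{thm:main} (b).

If $\theta$ or its rotation is a translate of $\mu$, then $V_\theta=V_\mu$ has dimension $m!$. Conversely, suppose that $\dim V_\theta=m!$. Then $V_\alpha=V_{\gamma'}$ by Lemma~\ref{lem:lower}, and comparing alternants gives $\alpha=\gamma'$. Let $A_i$ be the set of columns occupied by row $i$. Then
\[
\sum_{i<i'}|A_i\cap A_{i'}|=\sum_j\binom{\gamma_j}2=\sum_j\binom{\alpha'_j}2=\sum_{i<i'}\min(|A_i|,|A_{i'}|),
\]
so any two of the intervals $A_i$ are nested.

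Let $i\le i'$ be the lowest and highest nonempty rows. Since $\nu_i\ge\nu_{i'}$ and $\lambda_i\ge\lambda_{i'}$, nesting forces $\nu_i=\nu_{i'}$ or $\lambda_i=\lambda_{i'}$. In the first case all rows of $\theta$ begin in the same column, and $\theta$ is a translate of a partition. In the second case they all end in the same column, and the rotation of $\theta$ is such a translate.
\end{proof}

\section{Future directions}\label{sec:future}

\subsection{Characters of skew Garsia--Haiman modules}
The Schur positive functions $\grFrob V_\theta$ include every $\widetilde H_\mu$ and every $\nabla e_m$. We have no formula for them in general, nor for $\dim V_\theta$. A combinatorial formula would be a common generalization of the Haglund--Haiman--Loehr formula \cite{HHL05} and the shuffle theorem. Our results also leave open the positive combinatorial formula for the whole Macdonald intersection polynomial sought in \cite[Section 8.2]{KLO23}.

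\subsection{Syzygies of the commuting variety}
The groups $\Ext^i_{\mathbb A_a}$ vanish for $i>2a$. So Theorem~\ref{thm:main} (c), applied to staircases, implies that $\mathcal Y_m$ and the reduced commuting variety are Cohen--Macaulay. We claim no priority for this consequence; see \cite{Gin12} for their normalizations and \cite{SY26} for recent work on the commuting scheme. It would be interesting to know whether the combinatorics of $V_{\delta_m}$ can be used to compute the Betti numbers in Corollary~\ref{cor:stair}.

\appendix
\section{Technical lemmas}\label{sec:app}

\subsection{Smoothness over the commuting scheme}
The use of Hilbert--Burch matrices to study nested Hilbert schemes is standard; see \cite{ES98}. The following lemma is probably known to experts.

\begin{lem}\label{lem:smooth}
The morphism $\sigma:\widetilde N\to C_m$ is smooth.
\end{lem}
\begin{proof}
We check the infinitesimal lifting criterion. Let $A'\to A$ be a surjection of Artin local $\CC$-algebras whose kernel $\mathfrak j$ is killed by the maximal ideal. Write $S_A=S\otimes A$. An $A$-point of $\widetilde N$ consists of
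\begin{itemize}
\item an ideal $I_A\subseteq S_A$ with $S_A/I_A$ free of rank $a$,
\item an $S_A$-module structure $M_A$ on $A^m$, and
\item an $S_A$-linear surjection $\varphi:I_A\to M_A$.
\end{itemize}
The smaller ideal is $\ker\varphi$. Given a lift $M_{A'}$ of $M_A$, we must lift $I_A$ and $\varphi$.

We use the theorems of Hilbert--Burch and Schaps \cite[Section 8]{Har10}. They give a resolution
\[
0\to S_A^{\,r}\xrightarrow{\ \Psi\ }S_A^{\,r+1}\to I_A\to0
\]
whose second map is given by the signed maximal minors of $\Psi$. Moreover, for any lift $\Psi'$ of $\Psi$ to $S_{A'}$, the maximal minors of $\Psi'$ generate an ideal $I_{A'}$ lifting $I_A$, the quotient $S_{A'}/I_{A'}$ is flat over $A'$, and $I_{A'}\cong\operatorname{coker}\Psi'$.

The map $\varphi$ is a row vector $v\in M_A^{\,r+1}$ with $v\Psi=0$ whose entries generate $M_A$. Choose arbitrary lifts $v'$ and $\Psi'$. The entries of $v'\Psi'$ lie in $\mathfrak jM_{A'}$, and the entries of $v'$ generate $M_{A'}$ by Nakayama's lemma. Hence $v'\Psi'=v'\Theta$ for some matrix $\Theta$ with entries in $\mathfrak jS_{A'}$. After replacing $\Psi'$ by $\Psi'-\Theta$, we have $v'\Psi'=0$. Then $v'$ defines a surjection $I_{A'}\to M_{A'}$ lifting $\varphi$.
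\end{proof}

\subsection{Normalized Betti numbers}
Let $\Lambda$ be a complete Noetherian local $\CC$-algebra with residue field $\CC$. Let $F$ be a nonzero finitely generated $\Lambda$-module with a $\Lambda$-linear action of $\Sg_m$. Choose a surjection $A\to\Lambda$ from a power series ring over $\CC$, and put
\[
\beta(F)=(1+u)^{\dim F-\dim A}\sum_iu^i\Frob\Tor_i^A(F,\CC),
\]
where $\dim$ is the Krull dimension. The next lemma is standard.

\begin{lem}\label{lem:betti}
The function $\beta(F)$ does not depend on the choice of $A\to\Lambda$. It is also unchanged when $\Lambda$ and $F$ are replaced by $\Lambda[[z]]$ and $F[[z]]$.
\end{lem}
\begin{proof}
The groups $\Tor^A_i(F,\CC)$ are the Koszul homology of $F$ with respect to the variables of $A$. Suppose that $A'\to A$ is a surjection of power series rings. Then $A'\cong A[[z_1,\dots,z_r]]$, where the $z_j$ generate the kernel and so act as zero on $F$. Passing from $A$ to $A'$ tensors the Koszul homology with an exterior algebra on $r$ generators. This multiplies the sum by $(1+u)^r$ and leaves $\beta$ unchanged.

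Given two choices $A_1$ and $A_2$, lift $A_2\to\Lambda$ to a map $A_2\to A_1$. This gives a surjection $A_1\widehat\otimes A_2\to A_1$ compatible with the maps to $\Lambda$, and there is a similar surjection onto $A_2$. The first assertion follows.

For the second, $z$ is a nonzerodivisor on $F[[z]]$, so $\Tor_i^{A[[z]]}(F[[z]],\CC)=\Tor_i^A(F,\CC)$. Both dimensions increase by one.
\end{proof}

\begin{thebibliography}{GKSX26}

\bibitem[BG99]{BG99} F.~Bergeron and A.~M. Garsia, \emph{Science fiction and Macdonald's polynomials}, CRM Proc. Lecture Notes 22 (1999), 1--52.

\bibitem[BKR01]{BKR01} T.~Bridgeland, A.~King and M.~Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. 14 (2001), 535--554.

\bibitem[Bri77]{Bri77} J.~Brian\c con, \emph{Description de $\mathrm{Hilb}^n\,\CC\{x,y\}$}, Invent. Math. 41 (1977), 45--89.

\bibitem[CM18]{CM18} E.~Carlsson and A.~Mellit, \emph{A proof of the shuffle conjecture}, J. Amer. Math. Soc. 31 (2018), 661--697.

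\bibitem[ES98]{ES98} G.~Ellingsrud and S.~A. Str\o mme, \emph{An intersection number for the punctual Hilbert scheme of a surface}, Trans. Amer. Math. Soc. 350 (1998), 2547--2552.

\bibitem[Fog68]{Fog68} J.~Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. 90 (1968), 511--521.

\bibitem[GH93]{GH93} A.~M. Garsia and M.~Haiman, \emph{A graded representation model for Macdonald's polynomials}, Proc. Natl. Acad. Sci. USA 90 (1993), 3607--3610.

\bibitem[Gin12]{Gin12} V.~Ginzburg, \emph{Isospectral commuting variety, the Harish-Chandra $\mathcal D$-module, and principal nilpotent pairs}, Duke Math. J. 161 (2012), 2023--2111.

\bibitem[GKSX26]{GKSX26} P.~L. Guo, M.~Kang, C.~Su and R.~Xiong, \emph{Macdonald intersections and the $N!/k$ conjecture}, arXiv:2611.09638.

\bibitem[GKX26]{GKX26} P.~L. Guo, M.~Kang and R.~Xiong, \emph{A solution to Butler's positivity conjecture}, arXiv:2608.11543.

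\bibitem[GRS22]{GRS22} C.~Gangopadhyay, P.~Rasul and R.~Sebastian, \emph{Irreducibility of some nested Hilbert schemes}, Proc. Amer. Math. Soc.; arXiv:2209.09003.

\bibitem[Hai99]{Hai99} M.~Haiman, \emph{Macdonald polynomials and geometry}, in New perspectives in algebraic combinatorics, MSRI Publ. 38 (1999), 207--254.

\bibitem[Hai01]{Hai01} M.~Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. 14 (2001), 941--1006.

\bibitem[Hai02]{Hai02} M.~Haiman, \emph{Vanishing theorems and character formulas for the Hilbert scheme of points in the plane}, Invent. Math. 149 (2002), 371--407.

\bibitem[Har10]{Har10} R.~Hartshorne, \emph{Deformation theory}, Graduate Texts in Mathematics 257, Springer, 2010.

\bibitem[HHL05]{HHL05} J.~Haglund, M.~Haiman and N.~Loehr, \emph{A combinatorial formula for Macdonald polynomials}, J. Amer. Math. Soc. 18 (2005), 735--761.

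\bibitem[KLO23]{KLO23} D.~Kim, S.~J. Lee and J.~Oh, \emph{Shuffle formula in science fiction for Macdonald polynomials}, arXiv preprint, 2023.

\bibitem[KM26]{KM26} A.~Khoroshkin and Ie.~Makedonskyi, \emph{On fusion product and $N!/k$-conjecture}, arXiv:2610.07461.

\bibitem[MT55]{MT55} T.~S. Motzkin and O.~Taussky, \emph{Pairs of matrices with property $L$. II}, Trans. Amer. Math. Soc. 80 (1955), 387--401.

\bibitem[SY26]{SY26} J.~Sempliner and X.~Yang, \emph{On the normality of the commuting scheme}, arXiv:2609.27360.

\end{thebibliography}

\end{document}
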